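\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{assumption}{Assumption}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[The structure function of an MRW: a short proof]{A short proof of the convergence of the structure function of a multifractal random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Duvernet's theorems on the structure function of a multifractal random walk and of the underlying random measure. They assert almost sure and $L^1$ convergence, for a fixed or a growing observation horizon, and give the limit of the usual estimator of the scaling exponent. The hypotheses are unchanged. We condition the structure function on the successive scales of the cascade and bound the increments of the resulting martingale. This one bound settles the mixed asymptotic setting. In the fine resolution setting, the limit is then identified by Jensen's inequality.
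\end{abstract}

\maketitle

\section{Introduction}

Velocity records in turbulence \cite{F95} and price series in finance \cite{BDM01} often display multifractal scaling: the empirical moments of their increments behave like powers of the scale, with an exponent that is a nonlinear function of the order. Suppose that a process $X$ with stationary increments is proposed as a model, and that it is sampled with step $2^{-n}$ up to time $t2^{n\chi}$, where $t>0$ and $\chi\ge0$. Its structure function of order $2q$ is the sum of the powers $2q$ of the absolute values of the observed increments. Three properties are expected, each for some range of $q$.

\begin{property}[Moments]\label{pro:1}
$\E[|X(l)-X(0)|^{2q}]\sim c(q)\,l^{\zeta(2q)}$ as $l\to0$, with $c(q)>0$.
\end{property}

\begin{property}[Structure function]\label{pro:2}
The ratio of the structure function to its expectation has a positive and finite limit as $n\to+\infty$.
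\end{property}

\begin{property}[Estimation]\label{pro:3}
The logarithm in base $2$ of the structure function, divided by $-n$, tends to $\zeta(2q)-1-\chi$.
\end{property}

We consider the Multifractal Random Walk (MRW) of Bacry and Muzy \cite{BM03}. It is a Brownian motion run with an independent clock $M$, where $M$ is a log-infinitely divisible cascade called a Multifractal Random Measure (MRM). Property \ref{pro:1} was proved in \cite{BM03}. Properties \ref{pro:2} and \ref{pro:3} were proved by Duvernet \cite{D10}, both for $\chi=0$ (fine resolution) and for $\chi>0$ (mixed asymptotic). Our purpose is to prove the three theorems of \cite{D10} in a simpler way.

These results were first known for Mandelbrot cascades \cite{Ma74,KP76}, through the work of Molchan \cite{Mol96} and Ossiander and Waymire \cite{OW00} for $\chi=0$, and of Bacry \emph{et al.} \cite{BGHM} for $\chi>0$. An MRM has no tree structure, and this is the source of the difficulty. The proof in \cite{D10} cuts each cone of the construction into three pieces and estimates four error terms. This requires bounds on suprema of exponentials of L\'evy processes, obtained by separating their large and small jumps. Further arguments handle the Brownian motion and the case $\chi>0$, the latter by a decomposition into blocks followed by a recursion. Lude\~na and Soulier \cite{LS14} also obtain the almost sure limit in the mixed setting, on the way to central limit theorems, by a method which they describe as close to that of \cite{D10}. Power variations of critical Gaussian chaos, which lie outside the present setting, are studied by Wong \cite{W26}.

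Our proof differs in two respects. First, we decompose the structure function itself into martingale increments, one for each dyadic scale. A single estimate covers all of them, and the Brownian motion is just part of the last one. For $\chi>0$ nothing else is needed. Second, to identify the limit when $\chi=0$, we use Jensen's inequality to average the oscillation of the large scales over a sampling interval. No supremum has to be estimated, and the computations involve the law of the cascade only through its Laplace exponent.

Several ingredients are borrowed. Factoring out the part common to all cones above an interval is done in \cite{D10} and, systematically, by Barral and Jin \cite{BJ14}. Cutting at an intermediate scale, and applying the inequality of von Bahr and Esseen \cite{vBE} along arithmetic progressions, are ideas of \cite{D10}. Scale by scale $L^p$ bounds are a classical tool for the cascade martingales themselves; see Biggins \cite{Big92} and Barral, Jin and Mandelbrot \cite{BJM10}. The convexity argument for large $q$ in Theorem \ref{thm:zeta} is that of \cite{OW00,BGHM,D10}. Apart from textbook facts, we quote only the inequality of \cite{vBE} and the construction and moments of $M$ from \cite{BM03}. Both are also quoted in \cite{D10}, and no result of \cite{D10} is used.

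Section \ref{sec:results} contains the definitions and the statements. Theorems \ref{thm:fine}, \ref{thm:mixed} and \ref{thm:zeta} are proved in Sections \ref{sec:fine}, \ref{sec:mixed} and \ref{sec:zeta}. Two elementary lemmas are checked in the appendices.

\section{Definitions and results}\label{sec:results}

\subsection{Construction of $M$ and $X$}

Fix $T>0$ and an infinitely divisible law $\pi$ on $\mathbb R$, with L\'evy measure $\nu$ and Laplace exponent $\psi(s)=\log\int e^{sx}\pi(dx)$, $s\ge0$. For $q>0$ we consider the following condition.

\begin{assumption}[$\mathbf A_q$]
We have $\int\min(|x|,1)\,\nu(dx)<+\infty$ and $\psi(1)=0$, and there is $r>\max(q,1)$ such that $\psi(r)<r-1$.
\end{assumption}

Thus $\mathbf A_q$ implies $\mathbf A_s$ for $s\le q$, and it coincides with $\mathbf A_1$ when $q\le1$. The condition on $\nu$ is kept from \cite{D10}; our arguments do not use it.

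Equip the half-plane $\mathbb R\times(0,\infty)$ with the measure $\mu(dv,dl)=l^{-2}dv\,dl$. Let $P$ be the independently scattered infinitely divisible random measure associated with $\pi$ and $\mu$ (see \cite{RR89}), so that
\[
\E\bigl[e^{sP(\cB)}\bigr]=e^{\psi(s)\mu(\cB)}
\]
when $\psi(s)$ and $\mu(\cB)$ are finite. Define
\[
\cA_l(u)=\bigl\{(v,l'):\ l'\ge l,\ |v-u|\le\tfrac12\min(l',T)\bigr\},
\qquad
M_l(t)=\int_0^te^{P(\cA_l(u))}du.
\]
The process $u\mapsto P(\cA_l(u))-P(\cA_l(0))$ is a difference of two L\'evy processes \cite[Section 3.1]{BM03}, and we use its c\`adl\`ag version. Under $\mathbf A_1$, the MRM is $M(t)=\lim_{j}M_{2^{-j}}(t)$, see Proposition \ref{prop:BM} below. It has stationary increments. The MRW is $X(t)=B(M(t))$, where $B$ is a standard Brownian motion independent of $P$.

Let $\cF(\cB)$ be the completed $\sigma$-field generated by the restriction of $P$ to $\cB$. Disjoint sets give independent $\sigma$-fields. We therefore have the following rule.
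\begin{itemize}
\item[$(*)$] If an integrable variable $V$ is a function of $P$ on $\cB$ and of variables independent of $P$, then $\E[V\mid\cF(\cB')]$ is $\cF(\cB\cap\cB')$-measurable.
\end{itemize}
We set $\cH_j=\mathbb R\times[2^{-j},\infty)$ for $j\ge0$, $\cH_{-1}=\emptyset$, and $\cF_j=\cF(\cH_j)$.

\subsection{The moments of $M$}

\begin{prop}[Bacry and Muzy {\cite[Theorems 1--4]{BM03}}]\label{prop:BM}
Assume $\mathbf A_1$, and let $r>1$ satisfy $\psi(r)<r-1$. Then $M_{2^{-j}}(t)$ converges almost surely and in $L^1$ to a variable $M(t)\in L^r$. For $0<s\le r$ there is $\gamma(s)\in(0,\infty)$ such that
\begin{equation}\label{eq:moments}
\E[M(h)^s]=\gamma(s)\,h^s\,(T/h)^{\psi(s)},\qquad 0<h\le T.
\end{equation}
\end{prop}

Since $M_{2^{-j}}(t)$ is an $(\cF_j)$-martingale, the convergence also holds in $L^r$.

\subsection{The structure functions $S_n$ and $\Sigma_n$}

For $t>0$, $\chi\ge0$ and $n\in\mathbb N$, write
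\[
h=2^{-n},\qquad N=\lfloor t2^{n(1+\chi)}\rfloor,\qquad b_{n,k}=M((k+1)h)-M(kh).
\]
The structure functions of $X$ and $M$ are
\[
S_n(2q,t,\chi)=\sum_{k=0}^{N-1}\bigl|X((k+1)h)-X(kh)\bigr|^{2q},
\qquad
\Sigma_n(q,t,\chi)=\sum_{k=0}^{N-1}b_{n,k}^q .
\]
For each fixed $n$, conditioning on $P$ shows that
\begin{equation}\label{eq:law}
\bigl(P,S_n(2q,t,\chi)\bigr)\stackrel{d}{=}\Bigl(P,\sum_{k=0}^{N-1}|\xi_k|^{2q}b_{n,k}^q\Bigr),
\end{equation}
where the $\xi_k$ are independent standard normal variables, independent of $P$.

\subsection{Asymptotic values and regimes}

For $q>0$ with $\psi(q)<+\infty$, put
\[
Q^{(q)}(\cB)=e^{qP(\cB)-\psi(q)\mu(\cB)},\qquad \psi^{(q)}(p)=\psi(qp)-p\psi(q).
\]
Then $Q^{(q)}(\cB)$ has mean $1$ and, when $\psi(qp)<+\infty$,
\begin{equation}\label{eq:Q}
\E\bigl[Q^{(q)}(\cB)^p\bigr]=e^{\psi^{(q)}(p)\mu(\cB)}.
\end{equation}
In particular $\psi^{(q)}(p)\ge0$ for $p\ge1$. Let
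\[
M_l^{(q)}(t)=\int_0^tQ^{(q)}(\cA_l(u))\,du .
\]
The sequence $M^{(q)}_{2^{-j}}(t)$ is a positive martingale, and we call $M^{(q)}(t)$ its almost sure limit.

\begin{assumption}[$\mathbf B^{(q)}(\chi)$]
There is $\epsilon>0$ such that $\psi(q(1+\epsilon))<+\infty$ and $\psi^{(q)}(1+\epsilon)<\epsilon(1+\chi)$.
\end{assumption}

Let $q_\chi$ be the supremum of the $q>0$ for which $\mathbf B^{(q)}(\chi)$ holds. The next lemma, proved in Appendix \ref{app:convex}, follows from the convexity of $\psi$.

\begin{lemma}\label{lem:convex}
Assume $\mathbf A_q$, and let $\chi\ge0$.
\begin{itemize}
\item[(i)] $\mathbf B^{(q)}(\chi)$ holds if and only if $q<q_\chi$. Moreover $q_\chi>1$.
\item[(ii)] If $q<q_\chi$, every small enough $\epsilon>0$ satisfies the condition in $\mathbf B^{(q)}(\chi)$.
\item[(iii)] If $q\ge q_\chi$, then $\psi$ is smooth near $q_\chi$ and $q_\chi\psi'(q_\chi)-\psi(q_\chi)=1+\chi$.
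\end{itemize}
\end{lemma}

\subsection{Statement of the main results}

The following are Theorems 1, 2 and 3 of \cite{D10}. In each of them $t>0$ is arbitrary and $n\to+\infty$.

\begin{theorem}[Fine resolution setting]\label{thm:fine}
Assume $\mathbf A_q$ and, if $q>1$, also $\mathbf B^{(q)}(0)$. Then, almost surely and in $L^1$,
\[
\frac{S_n(2q,t,0)}{\E[S_n(2q,t,0)]}\to\frac{M^{(q)}(t)}t
\qquad\text{and}\qquad
\frac{\Sigma_n(q,t,0)}{\E[\Sigma_n(q,t,0)]}\to\frac{M^{(q)}(t)}t .
\]
\end{theorem}

\begin{theorem}[Mixed asymptotic setting]\label{thm:mixed}
Let $\chi>0$. Assume $\mathbf A_q$ and, if $q>1$, also $\mathbf B^{(q)}(\chi)$. Then, almost surely and in $L^1$,
\[
\frac{S_n(2q,t,\chi)}{\E[S_n(2q,t,\chi)]}\to1
\qquad\text{and}\qquad
\frac{\Sigma_n(q,t,\chi)}{\E[\Sigma_n(q,t,\chi)]}\to1 .
\]
\end{theorem}

\begin{theorem}[Scaling exponent]\label{thm:zeta}
Let $\chi\ge0$ and assume $\mathbf A_q$. Almost surely,
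\[
\frac{\log_2S_n(2q,t,\chi)}{-n}\to
\begin{cases}
q-\psi(q)-1-\chi&\text{if }q<q_\chi,\\
q\,(1-\psi'(q_\chi))&\text{if }q\ge q_\chi,
\end{cases}
\]
and $-n^{-1}\log_2\Sigma_n(q,t,\chi)$ has the same limit.
\end{theorem}

\begin{remark}
When $\mathbf A_q$ holds and $q<q_\chi$, these statements give Properties \ref{pro:2} and \ref{pro:3} with $\zeta(2q)=q-\psi(q)$. The positivity of the limit in Theorem \ref{thm:fine} is proved in Section \ref{sec:zeta}.
\end{remark}

Below, $\|\cdot\|_p$ is the $L^p$ norm. The symbol $\lesssim$ denotes an inequality up to a deterministic constant, which may depend on $\pi,T,q,t,\chi,\epsilon$ but not on $n$ or on any other index.

\section{Proof of Theorem \ref{thm:fine}}\label{sec:fine}

\subsection{Outline of the proof}

We allow any $\chi\ge0$ for the moment, and assume $\mathbf A_q$ and $\mathbf B^{(q)}(\chi)$. By Lemma \ref{lem:convex}(i), this covers the hypotheses of both Theorems \ref{thm:fine} and \ref{thm:mixed}. Let $r$ be as in $\mathbf A_q$. By Lemma \ref{lem:convex}(ii), we can fix $p=1+\epsilon\in(1,2]$ such that
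\[
qp\le r\qquad\text{and}\qquad\beta:=\epsilon(1+\chi)-\psi^{(q)}(p)>0 .
\]
We write $Q=Q^{(q)}$ and take $n$ so large that $h\le T$ and $N\ge1$.

Let $R_n$ be either $S_n(2q,t,\chi)$ or $\Sigma_n(q,t,\chi)$, divided by its expectation. We study the finite martingale
\[
R_{n,-1}=1,\qquad R_{n,j}=\E[R_n\mid\cF_j]\quad(0\le j\le n),\qquad R_{n,n+1}=R_n .
\]

\begin{prop}\label{prop:incr}
For $0\le j\le n+1$,
\[
\E\bigl[|R_{n,j}-R_{n,j-1}|^p\bigr]\lesssim2^{-\beta j-\epsilon\chi(n+1-j)} .
\]
\end{prop}

\begin{prop}\label{prop:approx}
If $\chi=0$ and $m=\lfloor n/2\rfloor$, then
\[
\bigl\|R_{n,m}-t^{-1}M^{(q)}_{2^{-m}}(t)\bigr\|_1\lesssim2^{-n/4}.
\]
\end{prop}

Theorem \ref{thm:fine} follows quickly. Take $\chi=0$. Summing the bound $\|R_{n,j}-R_{n,j-1}\|_p\lesssim2^{-\beta j/p}$ of Proposition \ref{prop:incr} over $j\ge0$, and then over $j>m$, we get
\[
\|R_n\|_p\lesssim1\qquad\text{and}\qquad\|R_n-R_{n,m}\|_p\lesssim2^{-\beta m/p}.
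\]
Together with Proposition \ref{prop:approx}, the second bound shows that the norms $\|R_n-t^{-1}M^{(q)}_{2^{-m}}(t)\|_1$ are summable in $n$. Hence $R_n\to M^{(q)}(t)/t$ almost surely. The first bound gives uniform integrability, so the convergence holds in $L^1$. In particular $\E[M^{(q)}(t)]=t$.

\subsection{A factorization}

Both propositions concern one value of $n$ at a time, and only the joint law of $P$ and $R_n$. By \eqref{eq:law} we may therefore suppose that
\[
R_n=\frac1N\sum_{k=0}^{N-1}Y_k,\qquad Y_k=w_k\,\frac{b_{n,k}^q}{\E[b_{n,k}^q]},
\]
where $w_k=|\xi_k|^{2q}/\E[|\xi_k|^{2q}]$ in the case of $S_n$, and $w_k=1$ in the case of $\Sigma_n$. We define $Y_{k,j}$ from $Y_k$ as $R_{n,j}$ was defined from $R_n$.

Let $I_k=[kh,(k+1)h]$, and let $\cC_k=\bigcap_{u\in I_k}\cA_h(u)$ be the part common to the cones above $I_k$. Its section at height $l\ge h$ has length $\min(l,T)-h$, so that $\mu(\cC_k)=\log(T/h)$. We have
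\begin{equation}\label{eq:D}
b_{n,k}=h\,e^{P(\cC_k)}D_k,\quad\text{where}\quad
D_k=\lim_{i\to\infty}D_{k,i},\quad
D_{k,i}=\frac1h\int_{I_k}e^{P(\cA_{2^{-i}}(u)\setminus\cC_k)}du .
\end{equation}
The variables $D_{k,i}$ and $D_k$ depend only on $P$ outside $\cC_k$, so they are independent of $P(\cC_k)$. Consequently the limit in \eqref{eq:D} holds in $L^r$, and \eqref{eq:moments} gives $\E[D_k^s]=\gamma(s)$ for $0<s\le r$. Thus
\[
Y_k=Q(\cC_k)Z_k,\qquad Z_k=w_kD_k^q/\gamma(q),\qquad\E[Z_k^p]\lesssim1 .
\]
For $0\le j\le n$, the factor $Q(\cC_k\setminus\cH_j)$ of $Q(\cC_k)$ has mean $1$ and is independent of $\cF_j\vee\sigma(Z_k)$. Therefore
\begin{equation}\label{eq:cond}
Y_{k,j}=Q(\cC_k\cap\cH_j)\,\E[Z_k\mid\cF_j].
\end{equation}
By $(*)$ the second factor is $\cF(\cH_j\setminus\cC_k)$-measurable, so it is independent of the first. Now $\mu(\cC_k\cap\cH_j)\le\mu(\cA_{2^{-j}}(0))\le\mu(\cA_1(0))+j\log2$. From \eqref{eq:Q} and Jensen's inequality we obtain
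\begin{equation}\label{eq:Yp}
\E[Y_{k,j}^p]\lesssim2^{j\psi^{(q)}(p)},\qquad0\le j\le n+1,
\end{equation}
where the case $j=n+1$ comes directly from $Y_k=Q(\cC_k)Z_k$.

\subsection{Proof of Proposition \ref{prop:incr}}

The inequality of von Bahr and Esseen \cite{vBE} states that, for independent centered variables $V_k$ and $1\le p\le2$,
\begin{equation}\label{eq:vBE}
\E\Bigl[\Bigl|\sum_kV_k\Bigr|^p\Bigr]\le2\sum_k\E[|V_k|^p].
\end{equation}
Fix $j$ and let $V_k=Y_{k,j}-Y_{k,j-1}$. Then $\E[V_k\mid\cF_{j-1}]=0$ and $\|V_k\|_p\le2\|Y_{k,j}\|_p$.

Let $\cS_j$ be the strip revealed at step $j$, namely $\cH_j\setminus\cH_{j-1}$ if $j\le n$, and the complement of $\cH_n$ if $j=n+1$. Let $\cU_k$ be the union of the cones $\cA_l(u)$ over $u\in I_k$ and $l>0$. The variable $Y_k$ is a function of $w_k$ and of $P$ on $\cU_k$. By $(*)$, $V_k$ is measurable with respect to
\[
\cF_{j-1}\vee\cF(\cU_k\cap\cS_j)\vee\sigma(w_k).
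\]
Inside $\cS_j$ the cones have width at most $\tau2^{-j}$, where $\tau=\max(T,2)$. Hence $\cU_k\cap\cS_j$ and $\cU_{k'}\cap\cS_j$ are disjoint as soon as
\[
|k-k'|\ge K:=\lfloor\tau2^{n-j}\rfloor+2 .
\]
So, conditionally on $\cF_{j-1}$, the $V_k$ with $k$ in a given residue class modulo $K$ are independent and centered. We split the sum into these $K$ classes, use the convexity of $|x|^p$, and apply \eqref{eq:vBE} conditionally in each class. With \eqref{eq:Yp}, this gives
\[
\E\bigl[|R_{n,j}-R_{n,j-1}|^p\bigr]
\le\frac{2K^{\epsilon}}{N^{p}}\sum_{k=0}^{N-1}\E[|V_k|^p]
\lesssim\Bigl(\frac KN\Bigr)^{\epsilon}2^{j\psi^{(q)}(p)} .
\]
It remains to note that $K/N\lesssim2^{-j-n\chi}$ and $\psi^{(q)}(p)=\epsilon(1+\chi)-\beta$. \qed

\subsection{Proof of Proposition \ref{prop:approx}}

We need one elementary bound, proved in Appendix \ref{app:small}.

\begin{lemma}\label{lem:small}
If $s>0$, $\psi(s)<+\infty$ and $\mu(\cB)<+\infty$, then
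\[
\|Q^{(s)}(\cB)-1\|_1^2\le4\bigl(\psi(s)-2\psi(s/2)\bigr)\mu(\cB).
\]
\end{lemma}

Fix $k$, and for $u\in I_k$ let $\cB(u)=\cA_{2^{-m}}(u)\setminus\cC_k$. Each section of this set at a height $l\ge2^{-m}$ has length $h$, so
\[
\eta:=\mu(\cB(u))=2^{m-n}\le2^{-n/2}.
\]
Among the sets of large scale, only these small ones affect $Z_k$. We claim that
\begin{equation}\label{eq:claim}
\bigl\|\E[Z_k\mid\cF_m]-1\bigr\|_1\lesssim\sqrt\eta .
\end{equation}

Let $\rho=\max(q,1)$. The function $\phi(x)=x^\rho-1+2\rho|x-1|$ is convex on $[0,\infty)$, and
\[
|x^q-1|\le|x^\rho-1|\le\phi(x),
\]
because $1-x^\rho\le\rho(1-x)$. By Lemma \ref{lem:small} with $s=1$,
\[
\delta:=\E\bigl[\phi(e^{P(\cB(u))})\bigr]=e^{\eta\psi(\rho)}-1+2\rho\,\|e^{P(\cB(u))}-1\|_1\lesssim\sqrt\eta .
\]
This number does not depend on $u$, and we may assume that $n$ is large enough for $\delta\le1/2$. For $i\ge n$, let $f(u)=\exp P\bigl(\cA_{2^{-i}}(u)\setminus(\cC_k\cup\cH_m)\bigr)$. The process $f$ is independent of $\cF_m$, and
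\[
D_{k,i}=\frac1h\int_{I_k}e^{P(\cB(u))}f(u)\,du .
\]
We compare $D_{k,i}$ with $G=h^{-1}\int_{I_k}f(u)\,du$, which belongs to $L^\rho$ since $\psi(\rho)<+\infty$. Jensen's inequality for the probability measure $f(u)\,du/(hG)$ on $I_k$ gives
\[
|D_{k,i}^q-G^q|\le G^q\,\phi\Bigl(\frac{D_{k,i}}G\Bigr)
\le G^q\int_{I_k}\phi\bigl(e^{P(\cB(u))}\bigr)\frac{f(u)\,du}{hG}.
\]
Taking expectations, first given $f$, we find $\|D_{k,i}^q-G^q\|_1\le\delta\,\E[G^q]$. In particular $\E[G^q]\le2\E[D_{k,i}^q]$. Since $G$ is independent of $\cF_m$,
\[
\bigl\|\E[D_{k,i}^q\mid\cF_m]-\E[D_{k,i}^q]\bigr\|_1
\le2\|D_{k,i}^q-G^q\|_1\le4\delta\,\E[D_{k,i}^q].
\]
As $i\to\infty$, $D_{k,i}^q\to D_k^q$ in $L^1$. Passing to the limit and dividing by $\E[D_k^q]=\gamma(q)$ proves \eqref{eq:claim}, because $w_k$ has mean $1$ and is independent of $P$.

Now \eqref{eq:cond} shows that, for $u\in I_k$,
\[
Y_{k,m}-Q(\cA_{2^{-m}}(u))=Q(\cC_k\cap\cH_m)\,\bigl(\E[Z_k\mid\cF_m]-Q(\cB(u))\bigr).
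\]
The first factor has mean $1$ and is independent of the second. By \eqref{eq:claim} and Lemma \ref{lem:small} with $s=q$, the $L^1$ norm of the product is $\lesssim\sqrt\eta$. Averaging over $u\in I_k$ and over $k$ yields
\[
\Bigl\|R_{n,m}-\frac{M^{(q)}_{2^{-m}}(Nh)}{Nh}\Bigr\|_1\lesssim2^{-n/4}.
\]
Finally, $M^{(q)}_{2^{-m}}(s)$ is increasing in $s$ with mean $s$, and $0\le t-Nh<h$. Replacing $Nh$ by $t$ therefore changes the last fraction by at most $2h/t$ in $L^1$. \qed

\section{Proof of Theorem \ref{thm:mixed}}\label{sec:mixed}

Since $\chi>0$, the number $c=\min(\beta,\epsilon\chi)$ is positive. Each of the $n+2$ bounds in Proposition \ref{prop:incr} is at most $2^{-cn}$, so
\[
\|R_n-1\|_p\lesssim(n+2)\,2^{-cn/p}.
\]
This is summable in $n$. Hence $R_n\to1$ almost surely and in $L^p$, and so in $L^1$. \qed

\section{Proof of Theorem \ref{thm:zeta}}\label{sec:zeta}

Let $x_k$ stand for $|X((k+1)h)-X(kh)|^2$ in the case of $S_n$, and for $b_{n,k}$ in the case of $\Sigma_n$. Put
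\[
L_n(s)=\frac1n\log_2\sum_{k=0}^{N-1}x_k^s,\qquad L(s)=1+\chi+\psi(s)-s .
\]

Suppose first that $q<q_\chi$. By \eqref{eq:moments} and \eqref{eq:law}, the ratio of $\E[\sum_kx_k^q]$ to $2^{nL(q)}$ has a positive and finite limit. Theorems \ref{thm:fine} and \ref{thm:mixed} then give $L_n(q)\to L(q)$ almost surely, provided that $M^{(q)}(t)>0$ almost surely when $\chi=0$. This follows from the usual zero-one argument. For each $j$, the function $u\mapsto Q^{(q)}(\cA_{2^{-j}}(u))$ is the exponential of a c\`adl\`ag function, so it is bounded above and away from $0$ on $[0,t]$. Up to a null set, the event $\{M^{(q)}(t)=0\}$ is thus the event
\[
\Bigl\{\lim_{i\to\infty}\int_0^tQ^{(q)}\bigl(\cA_{2^{-i}}(u)\setminus\cH_j\bigr)\,du=0\Bigr\},
\]
which depends only on $P$ outside $\cH_j$. By Kolmogorov's law its probability is $0$ or $1$, and it is $0$ because $\E[M^{(q)}(t)]=t$.

Suppose now that $q\ge q_\chi$. By the first case, almost surely $L_n(s)\to L(s)$ for all rational $s\in(0,q_\chi)$. The function $L_n$ is convex by H\"older's inequality, and $L_n(s)/s$ is nonincreasing by the monotonicity of $\ell^s$ norms. For rationals $0<s'<s<q_\chi$ we therefore have
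\[
L_n(s)+(q-s)\frac{L_n(s)-L_n(s')}{s-s'}\le L_n(q)\le\frac qs\,L_n(s).
\]
Let $n\to+\infty$, and then $s',s\to q_\chi$. The two bounds tend to $L(q_\chi)+(q-q_\chi)L'(q_\chi)$ and $qL(q_\chi)/q_\chi$. Lemma \ref{lem:convex}(iii) says that $L(q_\chi)=q_\chi L'(q_\chi)$, so both limits equal $qL'(q_\chi)=q(\psi'(q_\chi)-1)$. \qed

\appendix

\section{Proof of Lemma \ref{lem:convex}}\label{app:convex}

Let $J$ be the interior of $\{s>0:\psi(s)<+\infty\}$. It is an interval containing $(0,r)$, and $\psi$ is smooth on it. The function $g(s)=s\psi'(s)-\psi(s)$ is nondecreasing on $J$, since $g'(s)=s\psi''(s)\ge0$. If $s\notin J$, then $\mathbf B^{(s)}(\chi)$ fails. If $s\in J$, the function
\[
\epsilon\mapsto\psi^{(s)}(1+\epsilon)-\epsilon(1+\chi)
\]
is convex and vanishes at $0$, where its derivative is $g(s)-1-\chi$. Hence $\mathbf B^{(s)}(\chi)$ holds exactly when $g(s)<1+\chi$, and then every small $\epsilon>0$ is suitable. The set of such $s$ is open, and it contains $(0,1]$ because $g(1)=\psi'(1)\le\psi(r)/(r-1)<1$. As $g$ is nondecreasing, this set is $(0,q_\chi)$. This proves (i) and (ii). If $q_\chi\le q$, then $q_\chi\in J$, and (iii) follows from the continuity of $g$. \qed

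\section{Proof of Lemma \ref{lem:small}}\label{app:small}

This is the classical comparison between total variation and Hellinger distances. Let $V=Q^{(s)}(\cB)$ and $a=\E[\sqrt V]$. Since $\E[V]=1$, the Cauchy--Schwarz inequality gives
\[
\|V-1\|_1^2\le\|\sqrt V-1\|_2^2\,\|\sqrt V+1\|_2^2=(2-2a)(2+2a)=4(1-a^2).
\]
By \eqref{eq:Q}, $a^2=e^{-(\psi(s)-2\psi(s/2))\mu(\cB)}$, and the lemma follows from $1-e^{-x}\le x$. \qed

\end{document}
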